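\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Bs}{\mathrm{Bs}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Finite sets with few points on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{The ground field is $\CC$. Curves may be singular and reducible.}

\begin{document}

\begin{abstract}
We consider finite subsets of projective spaces with at most $\lambda k$ points on every curve of degree $k$. For large $\lambda$ and all $\xi\le 3\lambda$, we find the exact minimal size of such a set that imposes dependent conditions on forms of degree $\xi$. We also prove that this size grows faster than any power of $\xi$.
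\end{abstract}

\maketitle

\section{Introduction.}

Fix integers $\lambda\ge 2$ and $\xi\ge 1$. We say that a finite set $\Sigma\subset\PP^n$ has \emph{property~$\star$} if, for every $k$, no curve of degree $k$ passes through more than $\lambda k$ of its points. Let $N(\lambda,\xi)$ be the smallest size of a set with property~$\star$, in a projective space of any dimension, such that $h^1(\mathcal{I}_\Sigma(\xi))\ne 0$. Thus $|\Sigma|<N(\lambda,\xi)$ is the weakest bound on the size that forces $\Sigma$ to impose independent conditions on forms of degree $\xi$. It is classical that $N(\lambda,\xi)=\xi+2$ for $\xi\le\lambda-2$.

Theorem~1.1 of Cheltsov's paper \cite{Ch09} gives three sufficient conditions for $h^1(\mathcal{I}_\Sigma(\xi))=0$. None of them allows more than $\lambda(\xi+3)/2$ points, and the two that do not involve $n$ concern degrees $\xi\le3\lambda-3$. For large $\lambda$ we find the optimal bound in this whole range. To state it, put
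$$
\chi_a(u)=\frac a2\Big(u+2-\frac a2\Big)^2+\frac{a^3-4a}{24},
\qquad
\epsilon_a=\begin{cases}1/a&\text{if }a\le3,\\ 1&\text{if }a\ge4.\end{cases}
$$
The polynomial $\chi_a$ is the Hilbert polynomial of a surface of degree $a$ in $\PP^3$. It agrees with the Hilbert function at integers $u\ge a-3$.

\begin{definition}
For an integer $a\ge1$ and $u\in\epsilon_a\ZZ$, put
$$
\Phi_\xi(a,u)=\lfloor\chi_a(u)\rfloor+\lfloor\chi_a(\xi-u)\rfloor.
$$
The pair $(a,u)$ is \emph{admissible} if $\Phi_\xi(a,u)\le\lambda a(u+\epsilon_a)$. Let $M(\lambda,\xi)$ be the least value of $\Phi_\xi$ on admissible pairs.
\end{definition}

Our main result is the following (see Sections~\ref{section:hilbert}--\ref{section:extremal}).

\begin{theorem}
\label{theorem:main}
Put $\sigma=\lambda+\sqrt{\lambda^2+(\lambda-1)^2}$. There is an absolute constant $\lambda_0$ such that
\begin{itemize}
\item if $\lambda<\xi+3\le2\lambda$, then $N(\lambda,\xi)=\lambda(\xi+3-\lambda)$;
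\item if $2\lambda<\xi+3\le\sigma$, then $N(\lambda,\xi)=\binom{k+1}2+\binom{\xi+3-k}2$, where $k$ is the least natural number for which this sum is at most $\lambda k$;
\item if $\sigma-3<\xi\le3\lambda$ and $\lambda\ge\lambda_0$, then $N(\lambda,\xi)=M(\lambda,\xi)$.
\end{itemize}
The minimum is attained in $\PP^2$ in the first two cases, and in $\PP^3$ in the third.
\end{theorem}

The third case is the principal one. In it the bound becomes cubic in $\lambda$.

\begin{corollary}
\label{corollary:45}
If $\lambda\to\infty$ and $\xi/\lambda\to3$ with $\xi\le3\lambda$, then $N(\lambda,\xi)/\lambda^3\to45/64$.
\end{corollary}

For comparison, \cite{Ch09} allows $\lambda^2$ points when $\xi=3\lambda-3$ and $n\ge3$. The equality $N(\lambda,2\lambda-3)=\lambda^2$ follows from \cite{Ch10}. For subsets of a plane, the first two cases belong to the theory of \cite{EP90}. In higher dimension they are related to a question of Picoco, on which partial results are obtained in \cite{Pi22}, \cite{Ba24} and \cite{HKM25}.

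Sets cut out by forms of degree $\lambda$ have property~$\star$. For them the Eisenbud--Green--Harris conjecture (see \cite{EGH96}), whose proof is announced in \cite{OAI26}, says that complete intersections are extremal. This gives the bound $\lambda^2(\xi+4-2\lambda)$ for $2\lambda-3\le\xi\le3\lambda-4$. We do not use that result. Theorem~\ref{theorem:main} shows that the same bound is false under property~$\star$ alone.

\begin{example}
We have $N(4,6)=24$, while a complete intersection of type $(2,4,4)$ has $32$ points. On the other hand, $M(4,8)=66$, while a complete intersection of type $(4,4,4)$ gives $N(4,8)\le64$. So the third case of Theorem~\ref{theorem:main} does need a lower bound on $\lambda$.
\end{example}

Larger degrees are treated in Section~\ref{section:extra}.

\begin{theorem}
\label{theorem:large}
Let $\Sigma\subset\PP^n$ have property~$\star$, and let $q\ge1$ be an integer. Each of the following conditions implies that $h^1(\mathcal{I}_\Sigma(\xi))=0$:
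\begin{itemize}
\item $\xi\ge3(q+1)^{q+2}\lambda$ and $|\Sigma|\le(\xi/q)^q$;
\item $\xi\ge3(n+1)^{n+2}\lambda$;
\item $n=2$ and $\xi+3>\sigma$.
\end{itemize}
\end{theorem}

The first condition replaces the bound of \cite{Ch09}, which is linear in $\xi$, by an arbitrary power of $\xi$. The other two do not restrict $|\Sigma|$ at all, and the last one is sharp. We do not determine $N(\lambda,\xi)$ for $\xi>3\lambda$, and we have not computed $\lambda_0$.

\section{Hilbert functions.}
\label{section:hilbert}

Property~$\star$ is preserved by linear embeddings, so in this section and the next we assume that $n\ge3$. Put $R=\CC[x_0,\ldots,x_n]$. For a closed set $Z\subset\PP^n$, let $I_Z$ be its ideal, $H_Z$ its Hilbert function, and $\Bs_i(Z)$ the common zero set of the forms of degree $i$ in $I_Z$.

We say that a non-empty finite set $Z$ \emph{carries a relation of degree $\xi$} if, having fixed coordinates of its points, we can find non-zero numbers $c_P$ such that
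$$
\sum_{P\in Z}c_PF(P)=0\quad\text{for all }F\in R_\xi.
$$
Then $h^1(\mathcal{I}_\Sigma(\xi))\ne0$ exactly when a subset of $\Sigma$ carries such a relation. The part of $Z$ outside a hypersurface of degree $d\le\xi$ is empty or carries a relation of degree $\xi-d$. The images of $R_i$ and $R_{\xi-i}$ in $\CC^Z$ are orthogonal for a non-degenerate form, so
\begin{equation}
\label{equation:orthogonal}
|Z|\ge H_Z(i)+H_Z(\xi-i).
\end{equation}

We use the following consequences of the theorems of Macaulay and Gotzmann (see \cite{Gr98}).

\begin{theorem}
\label{theorem:Macaulay}
Let $J\subset R$ be a homogeneous ideal, put $h_i=\dim(R/J)_i$, and let $t\ge1$.
\begin{enumerate}
\item For $i\le t$, the number $h_i$ is at least the number of monomials of degree $i$ that divide one of the $h_t$ lexicographically smallest monomials of degree $t$. In particular, $h_i\ge\min(i+1,h_t)$.
\item If $h_t\le\binom{t+r}r$, then $h_i\le h_t\binom{i+r}r/\binom{t+r}r$ for $i\ge t$.
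\item If $0<h_t\le t$ and the forms in $J_{t+1}$ have no common zero, then $h_{t+1}<h_t$.
\end{enumerate}
\end{theorem}

For a non-zero functional $\phi$ on $R_d$, let $A(\phi)$ be the quotient of $R$ by the ideal of forms $F$ with $\phi(FR_{d-\deg F})=0$. Then $\dim A(\phi)_i=\dim A(\phi)_{d-i}$.

Until the end of this section, $Z$ has property~$\star$ and carries a relation of degree $\xi$. Take general linear forms $\ell$ and $\ell'$, and put
$$
s=\xi+3,\qquad t=\lceil\xi/2\rceil,\qquad C=R/(I_Z,\ell,\ell').
$$
The next proof combines flat extensions of moment matrices \cite{CF96} with the differential equation behind the converse of Abel's theorem \cite{Gr76}.

\begin{lemma}
\label{lemma:Abel}
Suppose that $C_t=0$. Then $R/(I_Z,\ell)$ has a graded quotient $B$ whose Hilbert function satisfies $h_i=h_{\xi+1-i}$, such that $Z$ lies on a curve of degree at most $e=h_t$.
\end{lemma}

\begin{proof}
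For $F\in R_{\xi+1}$ put $G(F)=\sum c_PF(P)/\ell(P)$. This functional vanishes on $(I_Z,\ell)$. It is non-zero, since it has poles as a function of $\ell$. Put $B=A(G)$. As $C_t=0$, the map $\ell'\colon B_{i-1}\to B_i$ is surjective for $i\ge t$. It is bijective for $i=t$ and $i=t+1$, because $h_{t-1}=h_{\xi+2-t}$ and $\xi+2-t\ge t+1$.

We may assume that $\ell'=x_0$ and $x_0(P)=1$ for $P\in Z$. Put $z_i=x_i/x_0$. Let $\ell=\sum\ell_ix_i$ vary in a Zariski open set $U$ on which the above holds and the $h_i$ are constant. The endomorphisms $X_i=x_0^{-1}x_i$ of $B_{t-1}$ commute, since $x_0^2X_iX_jv=x_ix_jv$. Put $v_0=x_0^{t-1}$. If $i\ge t-1$ and $F\in R_i$ is the homogenization of $f\in\CC[z]$, then a check on monomials gives $F=x_0^{i-t+1}f(X)v_0$ in $B_i$. Hence the formula
$$
G(f)=G\big(x_0^{\xi+2-t}f(X)v_0\big)
$$
extends $G$ from polynomials of degree at most $\xi+1$ to all of $\CC[z]$. The extension vanishes on the ideal $\mathfrak a=\{f\mid f(X)v_0=0\}$, which has colength $e$. Both $G$ and $\mathfrak a$ depend regularly on $\ell\in U$.

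Every polynomial of degree $t$ differs from one of smaller degree by an element of $\mathfrak a$. So every polynomial is congruent to one of degree less than $t$ modulo the ideal generated by $\mathfrak a_{\le t}$. Applying this twice and using $2t-1\le\xi$, we get
$$
\CC[z]=\CC[z]_{\le\xi}+\mathfrak a^2.
$$
Put $\partial_i=\partial/\partial\ell_i$. We claim that $\partial_0G(z_if)=\partial_iG(f)$ for all $f$. For $\deg f\le\xi$ this follows from the definition of $G$. If $f_1,f_2\in\mathfrak a$ at some point of $U$, extend them to local sections of the family $\mathfrak a$ and differentiate the identity $G(f_1f_2)=0$. We see that the first derivatives of $G$ vanish on $\mathfrak a^2$, which proves the claim. Iterating it, for $f$ with homogenization $F$ of degree $d$ we obtain
\begin{equation}
\label{equation:Abel}
\partial_0^dG(f)=F(\partial_0,\ldots,\partial_n)G(1)=(-1)^dd!\sum_{P\in Z}\frac{c_Pf(P)}{\ell(P)^{d+1}}.
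\end{equation}

The zero set of $\mathfrak a$ lies in $\Bs_t(Z)\cap\{\ell=0\}$, and $\dim\Bs_t(Z)\le1$ because $C_t=0$. For each irreducible curve, the pairs $(Q,\ell)$ with $Q$ on the curve and $\ell(Q)=0$ form an irreducible variety of dimension $\dim U$. So, after shrinking $U$, the zero set of $\mathfrak a$ is $\Gamma\cap\{\ell=0\}$ for a fixed curve $\Gamma\subseteq\Bs_t(Z)$. Clearly $\deg\Gamma\le e$. If $f$ vanishes on $\Gamma$, then $f^e\in\mathfrak a$ for all $\ell\in U$. Applying \eqref{equation:Abel} to $f^e$ and comparing poles, we find that $f$ vanishes on $Z$. Thus $Z\subset\Gamma$.
\end{proof}

The differentiation in the next proof is in the spirit of \cite{Gr98}.

\begin{lemma}
\label{lemma:Green}
Let $\phi$ be a non-zero functional on $C_t$, and put $g_j=\dim A(\phi)_j$. Then $H_Z(i)-H_Z(i-1)\ge g_0+\cdots+g_i$ for $i\le t$.
\end{lemma}

\begin{proof}
Put $A=R/(I_Z,\ell)$, so that $\dim A_i=H_Z(i)-H_Z(i-1)$. Let $F\in R_{i-k}$ satisfy $(\ell')^kF=0$ in $A$. Since $\ell'$ is general, we can deform $F$ together with $\ell'$ preserving this equality. Differentiating it $k$ times in the direction of a linear form $x$ gives $x^kF=0$ in $C$. The powers $x^k$ span $R_k$, and $i\le t$, so $F=0$ in $A(\phi)$. Hence the degree $i$ part of $(\ell')^kA/(\ell')^{k+1}A$ maps onto $A(\phi)_{i-k}$. It remains to sum over $k$.
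\end{proof}

\begin{lemma}
\label{lemma:flat}
The following assertions hold.
\begin{enumerate}
\item Either $H_Z(i)\ge\binom{i+2}2$ for all $i\le t$, or $s<2\lambda$ and $|Z|\ge\lambda(s-\lambda)$.
\item If $C_t=0$ and $s>2\lambda$, then in degrees $i\le t$ the function $H_Z$ is at least the Hilbert function of a surface of degree $s-2\lambda+1$ in $\PP^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C_t\ne0$, then (1) follows from Lemma~\ref{lemma:Green}. So let $C_t=0$. In the notation of Lemma~\ref{lemma:Abel}, we have $H_Z(i)\ge h_0+\cdots+h_i$ and $\dim B\le|Z|\le\lambda e$.

If $e>t$, then $h_i\ge i+1$ for $i\le t$. If $e\le t$, then $h_i\ge\min(i+1,\xi+2-i,e)$, so $e(s-e)\le|Z|\le\lambda e$. Then $s-\lambda\le e<s/2$, which gives $s<2\lambda$ and $|Z|\ge\lambda(s-\lambda)$. This proves (1).

For (2) we may assume that $e<\binom{t+2}2$, since otherwise $h_i\ge\binom{i+2}2$ for $i\le t$. The $e$ smallest monomials of degree $t$ then have the form $x_{n-2}^jx_{n-1}^kx_n^{t-j-k}$. Let $c$ be the largest value of $j$ among them, and let $\mu$ be the mean value of $j$. For each $j$, the mean value of $k$ is at most $(t-j)/2$. So Theorem~\ref{theorem:Macaulay} gives
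$$
\sum_{i\le t}h_i\ge\sum_{(j,k)}(t+1-j-k)\ge\frac{e(t+2-\mu)}2.
$$
Hence $\lambda e\ge\dim B=2\sum_{i\le t}h_i+(\xi-2t)e\ge e(s/2-\mu)$, and $2\mu\ge s-2\lambda>0$. The number of our monomials with given $j$ strictly decreases with $j$, so $c>2\mu$. Thus all monomials with $j\le s-2\lambda$ occur, and Theorem~\ref{theorem:Macaulay} gives (2).
\end{proof}

We can now prove the first case of Theorem~\ref{theorem:main}. Lemma~\ref{lemma:flat} and \eqref{equation:orthogonal} give $|Z|\ge\lambda(s-\lambda)$ or $|Z|\ge\lfloor s^2/4\rfloor\ge\lambda(s-\lambda)$. A plane complete intersection of type $(s-\lambda,\lambda)$ attains this bound.

For the second case, consider the inequality
\begin{equation}
\label{equation:plane}
\binom{k+1}2+\binom{s-k}2\le\lambda k.
\end{equation}
It is equivalent to $(2k-s-\lambda+1)^2\le\lambda^2+(\lambda-1)^2-(s-\lambda)^2$. The two sides have the same parity. So, for $s>2\lambda$, it has an integer solution exactly when $s\le\sigma$.

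\begin{lemma}
\label{lemma:plane}
Let $s>2\lambda$. If $Z$ lies in a plane, then $|Z|\ge\binom{k+1}2+\binom{s-k}2$ for some solution $k$ of \eqref{equation:plane}. Otherwise $|Z|\ge2\lambda^2-2$.
\end{lemma}

\begin{proof}
Let $Z$ lie in a plane, and let $k$ be the least degree of a curve in this plane through $Z$. Then $k>t$ by Lemma~\ref{lemma:flat}, and $\binom{k+1}2\le|Z|\le\lambda k$ gives $k\le\xi+1$. Now apply \eqref{equation:orthogonal} with $i=k-1$.

Let $Z$ lie in no plane. By \eqref{equation:orthogonal}, it suffices to show that $H_Z(\lambda-1)\ge\lambda^2-1$. Note that $\lambda-1\le t$. If $C_t=0$, use Lemma~\ref{lemma:flat}. Otherwise take $\phi$ as in Lemma~\ref{lemma:Green}. If $g_1=g_{t-1}\ge2$, then $g_j\ge2$ for $0<j<t$, and that lemma gives the estimate.

If $g_1=1$, then $\phi$ is proportional to evaluation at a point of $\Bs_t(Z)\cap\{\ell=\ell'=0\}$. So $\Bs_t(Z)$ contains an irreducible surface $T$, and $H_Z(i)=H_{Z\cup T}(i)$ for $i\le t$. If $\deg T\ge2$, then $H_T(\lambda-1)\ge\lambda^2$. If $T$ is a plane, let $Z'\ne\varnothing$ be the part of $Z$ outside a general hyperplane through $T$. It carries a relation of degree $\xi-1$, so Lemma~\ref{lemma:flat} gives
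$$
H_Z(\lambda-1)\ge H_T(\lambda-1)+H_{Z'}(\lambda-2)\ge\lambda^2.\qedhere
$$
\end{proof}

Let $2\lambda<s\le\sigma$. Every solution of \eqref{equation:plane} satisfies $(s+1)/2\le k\le2\lambda-2$. The left side increases in this interval, and $\lambda k<2\lambda^2-2$. So Lemma~\ref{lemma:plane} gives the lower bound in the second case of Theorem~\ref{theorem:main}.

Conversely, let $k$ be the least solution. By \cite{MR88}, every Hilbert function of decreasing type is that of a general plane section of an irreducible space curve. So there is a set $\Sigma\subset\PP^2$ in uniform position whose Hilbert function has differences $1,2,\ldots,k,\,s-1-k,\ldots,2,1$. It has the required size, and $h^1(\mathcal{I}_\Sigma(\xi))=1$. A curve of degree $d<k$ contains at most $d(d+3)/2\le\lambda d$ of its points, and $|\Sigma|\le\lambda k$. Thus $\Sigma$ has property~$\star$, and the second case is proved.

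\begin{lemma}
\label{lemma:no-surface}
Let $\xi\le3\lambda$. Suppose that, for some $a\ge1$, we have $\dim\Bs_a(Z)\le1$ and $H_Z(i)\ge\binom{i+3}3$ for all $i<a$. Then
$$
|Z|\ge\tfrac34\lambda^2(\xi-2\lambda)-O(\lambda^2),
$$
where the implied constant is absolute.
\end{lemma}

\begin{proof}
We may assume that $\xi>2\lambda$. If $C_t=0$, put $d=\xi+4-2\lambda$. Then $\xi-t\ge d-3$, so Lemma~\ref{lemma:flat} and \eqref{equation:orthogonal} give $|Z|\ge\chi_d(t)+\chi_d(\xi-t)\ge d\lambda^2$.

Otherwise take $\phi$ as in Lemma~\ref{lemma:Green}. The ideal of $A(\phi)$ has no common zero in degree $a$, and $g_t=1$. So Theorem~\ref{theorem:Macaulay}(3) gives
$$
g_j\ge\min(j+1,t+1-j)\quad\text{for }a-1\le j\le t.
$$
If $a\le t/2+1$, this holds for all $j$ by symmetry, and Lemma~\ref{lemma:Green} gives $H_Z(t-1)\ge t^3/8-O(t^2)$. If $a\ge t$, then $H_Z(t-1)\ge t^3/6$. In the remaining case put $b=t+2-a<a$. Then $g_j\ge\min(j+1,t+1-j,b)$ for all $j$, and so $H_Z(i)-H_Z(i-1)\ge ab-\binom{t-i+1}2$ for $a\le i\le t$. Summing, we get
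$$
H_Z(t-1)+O(t^2)\ge\frac{a^3}6+ab^2-\frac{b^3}6=\frac{11(a+b)^3+(a-3b)^2(5a-3b)}{96}.
$$
In all three cases $|Z|\ge2H_Z(t-1)\ge\frac{11}{384}\xi^3-O(\xi^2)$. Finally, $\xi^3\ge27\lambda^2(\xi-2\lambda)$ and $11\cdot27/384>3/4$.
\end{proof}

\section{Main result.}
\label{section:main}

Here we prove the lower bound in the third case of Theorem~\ref{theorem:main}. As in \cite{Ch09}, we use a general linear projection $\pi\colon\PP^n\dashrightarrow\PP^3$.

In Lemmas~\ref{lemma:Reider} and~\ref{lemma:surface}, the set $Z$ has property~$\star$, carries a relation of degree $\xi$, and lies on an irreducible surface $T\subset\PP^n$ of degree $a$. We assume that
\begin{itemize}
\item $\pi|_T$ is a birational morphism onto a surface $S$, necessarily of degree $a$;
\item each $P\in Z$ is the only point of $T$ over $\pi(P)$;
\item $\pi$ maps non-collinear triples in $Z$ to non-collinear triples;
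\item $\pi(Z)$ lies on no surface of degree less than $a$.
\end{itemize}

The following standard consequence of Bogomolov's instability theorem is the core of Reider's method \cite{Re88}.

\begin{theorem}
\label{theorem:Reider}
Let $L$ be a nef divisor on a smooth projective surface $Y$, and let $Z'\subset Y$ be a non-empty finite set with $4|Z'|<L^2$. Suppose that every section of $K_Y+L$ vanishing at all points of $Z'$ but one vanishes on $Z'$. Then there is an effective divisor $D\supset Z'$ with $D\cdot(L-D)\le|Z'|$ and $2D\cdot L<L^2$.
\end{theorem}

\begin{lemma}
\label{lemma:Reider}
Suppose that $\tau=\xi+4-a>0$. Then $|Z|\ge a\lambda(\tau-\lambda)$. If $\tau\ge2\lambda$, then $|Z|\ge a\tau^2/4$.
\end{lemma}

\begin{proof}
We may assume that $|Z|<a\tau^2/4$. Let $\nu\colon Y\to T$ be the minimal resolution of the normalization, and let $H$ be the pull-back of a hyperplane. Then $K_Y=(a-4)H-\Delta$, where $\Delta$ is effective and lies over $\mathrm{Sing}(S)$. Let $\delta$ be an equation of $\Delta$, and put $L=\tau H$. Since $(\pi\nu)_*\omega_Y\subseteq\omega_S$, the product of $\delta$ and any section of $K_Y+L$ is the pull-back of a form of degree $\xi$.

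Choose one point of $Y$ over each point of $Z$, and let $Z'$ consist of the chosen points outside $\Delta$. It is non-empty, since $\mathrm{Sing}(S)$ is empty or lies on a surface of degree $a-1$. The relation on $Z$ shows that Theorem~\ref{theorem:Reider} applies to $Z'$. Write the resulting divisor as $D_1+D_2$, where $D_2$ consists of the connected components contracted by $\nu$. Each of them has negative square and contains at most one point of $Z'$. Hence
$$
D_1\cdot(L-D_1)\le|Z'|+D_2^2\le|Z'\cap D_1|.
$$

If $D_1=0$, then some connected component $D'$ of $D_2$ meets $Z'$ and has square $-1$. A contracted curve $E\not\subset\Delta$ satisfies $0\le K_Y\cdot E=-\Delta\cdot E$, so it misses $\Delta$. By connectedness $D'$ misses $\Delta$. Then $K_Y\cdot D'=0$, and the square of $D'$ is even. So $D_1\ne0$.

Put $d=H\cdot D_1/a$, so that $0<d<\tau/2$. The Hodge index theorem and property~$\star$ for the curve $\nu(D_1)$ give
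$$
ad(\tau-d)\le|Z'\cap D_1|\le\lambda ad.
$$
Thus $\tau-\lambda\le d<\tau/2$. So $\tau<2\lambda$ and $|Z|\ge ad(\tau-d)\ge a\lambda(\tau-\lambda)$.
\end{proof}

\begin{lemma}
\label{lemma:surface}
Let $u\in\epsilon_a\ZZ$ satisfy $\lambda au<|Z|$. Then $H_Z(i)\ge\chi_a(i)$ for all integers $i\ge0$ with $a-3\le i\le u$. If moreover $\xi/2\le u\le\xi-a$, then $|Z|\ge\Phi_\xi(a,u)$.
\end{lemma}

\begin{proof}
By property~$\star$, a form of degree at most $u$ that vanishes on $Z$ vanishes on $T$. So $H_Z(i)=H_T(i)\ge H_S(i)$ for $i\le u$. Together with \eqref{equation:orthogonal}, this proves everything when $u\in\ZZ$.

Let $u\notin\ZZ$. Then $a\in\{2,3\}$, and $\{u,\xi-u\}=\{j-1/a,\,j'+1/a\}$ for some integers $j,j'$. An irreducible curve on $S$ that is not a line does not lie in $\mathrm{Sing}(S)$, so it lifts to a curve on $T$ of the same degree. By our assumptions on $\pi$, no curve on $S$ of degree at most $au$ contains $\pi(Z)$.

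The surface $S$ contains a line. So in suitable coordinates it is given by $\det\mathsf A=0$, where
$$
\mathsf A=\begin{pmatrix}x_0&x_1\\ G_0&G_1\end{pmatrix},\qquad\deg G_0=\deg G_1=a-1.
$$
Let $v$ be a column of two forms on $\PP^3$ of degree $j-1$, and let $v'$ be a row of two forms of degrees $j'$ and $j'+2-a$. Then $v'\mathsf Av$ has degree $\xi$. For $P\in\pi(Z)$, write $\mathsf A(P)=g_Pf_P$ with a column $g_P$ and a row $f_P$. The maps
$$
v\mapsto\big(f_Pv(P)\big)_P,\qquad v'\mapsto\big(v'(P)g_P\big)_P
$$
have orthogonal images in $\CC^Z$, so their ranks add up to at most $|Z|$.

Let $v$ be in the kernel of the first map, and let $F$ be the first entry of $\mathsf Av$. Then $\pi(Z)$ lies in $S\cap\{\mathsf Av=0\}$. If $F|_S\ne0$, this locus is the curve of degree $aj-1\le au$ linked by $S$ and $F$ to the line $x_0=x_1=0$. This is impossible, so $F|_S=0$. Hence the first rank is at least $\chi_a(j)-(j+1)=\lfloor\chi_a(j-1/a)\rfloor$.

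The same argument for the curve $x_0=G_0=0$, whose link has degree $aj'+1$, shows that the second rank is at least
$$
\chi_a(j'+1)-(a-1)(j'+1)-1=\lfloor\chi_a(j'+1/a)\rfloor.\qedhere
$$
\end{proof}

With $\tau=\xi+4-a$ and $w=2u-\xi$, we have
\begin{equation}
\label{equation:Phi}
\Phi_\xi(a,u)=\frac a4\big(\tau^2+w^2+\gamma\big).
\end{equation}
Here $\gamma=(a^2-4)/3$ if $u\in\ZZ$. If $u\notin\ZZ$, then $\gamma=-1$ for $a=2$ and $\gamma=-1/9$ for $a=3$.

Take any sequence of pairs $(\lambda,\xi)$ with $\lambda\to\infty$ and $\sigma-3<\xi\le3\lambda$. It is enough to prove that $N(\lambda,\xi)=M(\lambda,\xi)$ along a subsequence. We pass to subsequences freely, and write $\bar z=\lim z/\lambda$ for a quantity $z$ depending on the pair. Put
$$
\bar\xi=2.4+0.6\,\theta,\qquad\beta=\frac35\theta+\frac{33}{320}\theta^2.
$$
Then $0<\theta\le1$, because $1+\sqrt2\le\bar\xi\le3$. We shall use the inequality
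\begin{equation}
\label{equation:043}
\tfrac14\,(0.43\,\theta)(\bar\xi-0.43\,\theta)^2\ge0.619\,\theta+0.087\,\theta^2>\beta.
\end{equation}

\begin{lemma}
\label{lemma:beta}
Admissible pairs exist for large $\lambda$, and $\limsup M(\lambda,\xi)/\lambda^3\le\beta$.
\end{lemma}

\begin{proof}
In the limit, admissibility becomes
\begin{equation}
\label{equation:limit}
(\bar\xi-\bar a)^2+(2\bar u-\bar\xi)^2+\bar a^2/3\le4\bar u.
\end{equation}
The triples $(\bar\xi,\bar a,\bar u)$ satisfying this form a convex set that contains $(\frac{12}5,0,\frac85)$ and $(3,\frac38,\frac{15}8)$. So \eqref{equation:limit} holds for $\bar a=\frac38\theta$ and $\bar u=\frac85+\frac{11}{40}\theta$, and then $\bar a\bar u=\beta$. Any small increase of $\bar a$ makes the inequality strict, and rounding gives admissible pairs.
\end{proof}

\begin{proposition}
\label{proposition:lower}
We have $N(\lambda,\xi)\ge M(\lambda,\xi)$ along a subsequence.
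\end{proposition}

\begin{proof}
Suppose that, for each pair, there is a set $Z$ with property~$\star$ that carries a relation of degree $\xi$ and has $|Z|<M(\lambda,\xi)$. Then $\limsup|Z|/\lambda^3\le\beta$.

Consider the irreducible components of all the sets $\Bs_i(Z')$ with $Z'\subseteq Z$. They are finite in number. Choose $\pi$ general with respect to them and to $Z$. Then those of dimension at least $3$ dominate $\PP^3$. Each surface $T$ among them is mapped birationally onto its image, and $T\cap\pi^{-1}(\pi(P))\subseteq\{P\}$ for $P\in Z$.

Let $S$ be a surface through $\pi(Z)$ of the least degree $a$. Let $S_1,\ldots,S_r$ be those components of $S$ that are images of surfaces $T_1,\ldots,T_r$ from our collection, and let $S_0$ be the union of the others. Put $a_i=\deg S_i$ and $\tau=\xi+4-a$.

By \eqref{equation:orthogonal}, we have $\min(\bar a,\bar\xi/2)^3/3\le\beta\le45\theta/64<\bar\xi^3/24$. So
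$$
\bar a\le(135\,\theta/64)^{1/3}\le1.283\,(2+\theta)/3.
$$
Put $\psi=0.54+0.17\,\theta$. Then $\psi\le\bar\tau-1$ and $\psi<3/4$, and
\begin{equation}
\label{equation:psi}
\psi\,(\bar\xi-2)=0.216+0.392\,\theta+0.102\,\theta^2>\beta.
\end{equation}

If $a_i>0$, let $Z_i$ consist of the points of $Z$ whose images lie on no $S_j$ with $j\ne i$. By minimality of $a$, the set $\pi(Z_i)$ is non-empty and lies on no surface of degree less than $a_i$. The set $Z_i$ carries a relation of degree $\xi_i=\xi-a+a_i$, and $\xi_i+4-a_i=\tau$. For $i\ge1$ we have $Z_i\subset T_i$, so Lemmas~\ref{lemma:Reider} and~\ref{lemma:surface} apply to $Z_i$.

Suppose that $a_0>0$. The set $\Bs_{a_0}(Z_0)$ lies in the cone over $S_0$, so it has dimension at most $1$ by the definition of $S_0$. Lemmas~\ref{lemma:no-surface} and~\ref{lemma:Reider} give
$$
|Z|\ge(\xi-\xi_0)\lambda(\tau-\lambda)+\tfrac34\lambda^2\max(0,\xi_0-2\lambda)-O(\lambda^2).
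$$
In the limit $\beta\ge\psi(\bar\xi-2)$, contrary to \eqref{equation:psi}.

So $a_0=0$. Then $\bar a\psi\le\beta$ by Lemma~\ref{lemma:Reider}. Hence $\bar a<\bar\xi-2\le\bar\xi/3$ and $\bar\tau>2$. The same lemma now gives $|Z_i|\ge a_i\tau^2/4$, so $\bar a(\bar\xi-\bar a)^2/4\le\beta$. The left side increases with $\bar a$ on $[0,\bar\xi/3]$, and \eqref{equation:043} yields
\begin{equation}
\label{equation:small}
\bar a\le0.43\,\theta,\qquad\bar\tau\ge2.4+0.17\,\theta,\qquad\bar\tau^2/2-\bar\xi\ge0.288.
\end{equation}

We may assume that $|Z_i|/a_i$ is smallest for $i=1$. Let $u_1$ be the largest element of $\epsilon_{a_1}\ZZ$ with $\lambda a_1u_1<|Z_1|$. Then $\bar u_1\ge\bar\tau^2/4$, so $2\bar u_1-\bar\xi\ge0.288$. Lemma~\ref{lemma:surface} gives $\chi_{a_1}(\lfloor u_1\rfloor)\le|Z_1|\le\lambda a_1(u_1+1)$, so $\bar u_1\le2+\bar a_1$. Therefore $\bar\xi_1-\bar u_1\ge\bar\tau-2>\bar a_1$. The second part of Lemma~\ref{lemma:surface} now applies:
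\begin{equation}
\label{equation:component}
\Phi_{\xi_1}(a_1,u_1)/a_1\le|Z_1|/a_1\le\lambda(u_1+\epsilon_{a_1}).
\end{equation}

Let $u$ be the largest element of $\epsilon_a\ZZ$ smaller than $u_1+\epsilon_{a_1}$. Write $w,\gamma$ and $w_1,\gamma_1$ for the terms of \eqref{equation:Phi} in $\Phi_\xi(a,u)$ and $\Phi_{\xi_1}(a_1,u_1)$. Then $\bar w\ge0.288$. We claim that $w^2+\gamma\le w_1^2+\gamma_1$. Equality holds if $a=a_1$ or $(a_1,a)=(1,2)$. If $a_1<a=3$, then $w_1-w\ge1/3$ and $w\to\infty$, which suffices. If $a_1<a$ and $a\ge4$, then $w_1-w\ge a-a_1$, so
$$
w_1^2-w^2\ge2w(a-a_1)\ge(2a/3+2)(a-a_1)\ge\gamma-\gamma_1.
$$
Thus $\Phi_\xi(a,u)/a\le\Phi_{\xi_1}(a_1,u_1)/a_1$. Since $u_1+\epsilon_{a_1}\le u+\epsilon_a$, the pair $(a,u)$ is admissible by \eqref{equation:component}. Hence $|Z|\ge a|Z_1|/a_1\ge\Phi_\xi(a,u)\ge M(\lambda,\xi)$, a contradiction.
\end{proof}

\section{Extremal sets.}
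\label{section:extremal}

We keep the sequence $(\lambda,\xi)$ of the previous section. Let $(a,u)$ be an admissible pair with $\Phi_\xi(a,u)=M(\lambda,\xi)$, and let $\tau,w,\gamma$ be as in \eqref{equation:Phi}. Then $a\ge2$, because \eqref{equation:plane} has no solution.

\begin{lemma}
\label{lemma:minimizer}
The inequalities \eqref{equation:small} hold for this pair, and $0.6\le\bar w\le1$.
\end{lemma}

\begin{proof}
By \eqref{equation:Phi} and Lemma~\ref{lemma:beta}, we have
$$
\beta\ge\frac{\bar a}4\Big((\bar\xi-\bar a)^2+\frac{\bar a^2}3\Big)=\frac{\bar\xi^3-(\bar\xi-2\bar a)^3}{24}.
$$
The right side increases with $\bar a$, so \eqref{equation:043} gives \eqref{equation:small}. Then \eqref{equation:limit} gives $\bar w>0$. If $w>\lambda+1$, then $(a,u-1)$ is admissible and has a smaller value of $\Phi_\xi$. So $\bar w\le1$.

If $a\le4$, then \eqref{equation:limit} reads $(\bar w-1)^2\le1+2\bar\xi-\bar\xi^2\le0$, so $\bar w=1$. Suppose that $a\ge5$ and $\bar w<0.6$, and pass to the pair $(a-1,u+4)$. The number $\tau^2+w^2+\gamma$ grows by at most $2\tau+16w+65<16\lambda$, so the new pair is admissible. The number $4\Phi_\xi$ changes by at most $a(2\tau+16w+65)-\tau^2$. This is negative, because
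$$
\bar\tau(\bar\tau-2\bar a)\ge(2.4+0.17\,\theta)(2.4-0.69\,\theta)>4.39>9.6\,\bar a.
$$
This contradicts the choice of $(a,u)$.
\end{proof}

We need a surface $S\subset\PP^3$ of degree $a$ on which all curves are known. Define a graded ring $\RR=\bigoplus_{v\in\epsilon_a\ZZ}\RR_v$ as follows:
\begin{itemize}
\item for $a=2$, it is $\CC[y_0,y_1,y_2]$ with degrees $\frac12,\frac12,1$;
\item for $a=3$, it is $\CC[y_0,\ldots,y_3]/(y_0^3y_3+y_1^3+y_2^2)$ with degrees $\frac13,\frac23,1,1$;
\item for $a\ge4$, it is the coordinate ring of a very general surface of degree $a$.
\end{itemize}
The ring $\RR$ is Cohen--Macaulay and factorial. For $a=3$ factoriality follows by inverting the prime element $y_0$, and for $a\ge4$ from the Noether--Lefschetz theorem. The part of integer degree is the coordinate ring of a normal surface $S\subset\PP^3$ of degree $a$. Every irreducible curve on $S$ is the zero set of an element of some $\RR_v$, where $av$ is its degree. Counting monomials, we get $\dim\RR_v=\lfloor\chi_a(v)\rfloor$ for $v\ge a$, and $\dim\RR_v\le1+av(v+3)/2$ for $v\ge0$.

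Put $b=\lfloor\tau/2\rfloor$ and $b'=\lceil\tau/2\rceil$. Let $Z\subset S$ be the zero set of general elements $F\in\RR_b$ and $G\in\RR_{b'}$. It consists of $abb'$ smooth points of $S$, and it carries a relation $(c_P)$ of degree $a+b+b'-4=\xi$ by the Cayley--Bacharach theorem. By Lemma~\ref{lemma:minimizer}, we have $u-b'>a$ and $\xi-u>a$. Put
$$
m=\dim(F,G)_u=\lfloor\chi_a(u-b)\rfloor+\lfloor\chi_a(u-b')\rfloor.
$$
The fractional part of $\chi_a(v)$ depends only on $v$ modulo $1$, and $\chi_a(\xi-u)=\chi_a(u-b-b')$. Taking a second difference of $\chi_a$, we get $abb'+m=\Phi_\xi(a,u)$. Hence Lemma~\ref{lemma:minimizer} gives
$$
m\ge\frac a4(w^2+\gamma)>\frac{a^3}2\ge3\binom a3.
$$

Let $W$ consist of $m$ general points of $S$, and put $h(v)=\dim(\RR/(F,G))_v$. The set $Z\cup W$ has the following properties:
\begin{enumerate}
\item[(A)] no non-zero element of $\RR_v$ with $v\le u$ vanishes on it;
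\item[(B)] for $v\le\xi$, each subset of at most $h(v)$ points imposes independent conditions on $\RR_v$.
\end{enumerate}
Indeed, (A) follows from the choice of $m$. For subsets of $Z$, property (B) is the uniform position theorem on the curve $F=0$ (see \cite[Chapter~III]{ACGH}), and it survives the addition of general points.

\begin{lemma}
Some small deformation $\Sigma\subset S$ of $Z\cup W$ carries a relation of degree $\xi$.
\end{lemma}

\begin{proof}
Let each $P\in Z$ move to a nearby point $P'$ of the affine cone over $S$, and introduce a variable $c_Q$ for each $Q\in W$. Let $\Psi$ send these data to the functional
$$
f\mapsto\sum_{P\in Z}c_Pf(P')+\sum_{Q\in W}c_Qf(Q)
$$
on $\RR_\xi$. It vanishes at the point where $P'=P$ and $c_Q=0$. The annihilator of the image of its differential there consists of the forms that vanish doubly on $Z$ and vanish on $W$.

The ideal $(F,G)^2$ is unmixed, so it contains all forms vanishing doubly on $Z$. Its part of degree $\xi$ has dimension at most $3\binom a3\le m-1$, because $\xi-2b\le a-3$. So the differential is surjective, and it remains surjective when any one $c_Q$ is kept equal to zero. Thus $\Psi^{-1}(0)$ is smooth at our point, and no $c_Q$ vanishes identically on it. A general nearby point of $\Psi^{-1}(0)$ gives $\Sigma$.
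\end{proof}

Properties (A) and (B) are open, so $\Sigma$ has them. Also $|\Sigma|=M(\lambda,\xi)$. In view of Proposition~\ref{proposition:lower}, the next lemma completes the proof of Theorem~\ref{theorem:main}.

\begin{lemma}
The set $\Sigma$ has property~$\star$.
\end{lemma}

\begin{proof}
Let $D$ be an irreducible curve. If $D\not\subset S$, then $|D\cap\Sigma|\le a\deg D\le\lambda\deg D$. So let $D\subset S$ have degree $av$, and let $f\in\RR_v$ define it. If $v>u$, then $|\Sigma|\le\lambda av$ by admissibility. If $v<b$, then $h(v)=\dim\RR_v$, and (B) gives $|D\cap\Sigma|\le av(v+3)/2\le\lambda av$.

Let $b\le v\le u$. The set $\Sigma\setminus D$ is non-empty by (A). Multiplying the relation by $f$, we see that it imposes dependent conditions on $\RR_{\xi-v}$. So it has more than $h(\xi-v)$ points by (B). Put $z=u+\epsilon_a-v$ and $\eta=(\tau-w)/2-\epsilon_a$. Since $\xi-v-b\le a-3$, we obtain
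$$
|\Sigma\setminus D|\ge\chi_a(\xi-v)-2\binom a3\ge\frac a2(z+\eta)^2-\frac{a^3}3\ge a\Big(\lambda z+\lambda\eta-\frac{\lambda^2}2-\frac{a^2}3\Big).
$$
This is at least $\lambda az$, because $\bar\eta\ge0.7$ and $\bar a\le0.43$. Hence $|D\cap\Sigma|\le\lambda a(u+\epsilon_a)-\lambda az=\lambda av$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:45}]
Here $\theta=1$ and $\beta=45/64$, so Lemma~\ref{lemma:beta} gives the upper bound. The pair $(a,u-1)$ has a smaller value of $\Phi_\xi$, so it is not admissible. Hence $M(\lambda,\xi)>\lambda a(u-1)$. Put $\alpha=\bar a-\frac38$ and $\kappa=\bar u-\frac{15}8$. Then \eqref{equation:limit} reads $5\alpha+\kappa\ge\frac43\alpha^2+4\kappa^2$, and so
$$
\bar a\bar u-\tfrac{45}{64}=\tfrac38(5\alpha+\kappa)+\alpha\kappa\ge\tfrac12\alpha^2+\alpha\kappa+\tfrac32\kappa^2\ge0.\qedhere
$$
\end{proof}

\section{Large degrees.}
\label{section:extra}

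It remains to prove Theorem~\ref{theorem:large}. Its last case follows from Lemma~\ref{lemma:plane}. For the others, we first find a curve through many points counted with multiplicities, and then remove the multiplicities. The use of initial monomials and a supporting hyperplane below is modelled on \cite{dFEM04}. We refer to \cite{La04} for Seshadri constants and multiplier ideals.

\begin{lemma}
\label{lemma:nef}
Let $t\ge2$ and $q\ge1$ be integers, and let $Y\subset\PP^n$ have at most $t^q$ points. Suppose that $\sum_{P\in Y}\mathrm{mult}_P\Gamma\le t\deg\Gamma$ for every irreducible curve $\Gamma$. Then $Y$ imposes independent conditions on forms of degree $q(t-1)$.
\end{lemma}

\begin{proof}
By induction on $|Y|$, it suffices to separate one point of $Y$ from the others. Put $Y$ in an affine chart, and order monomials by degree and then lexicographically. For $P\in Y$ and $u\in\ZZ_{\ge0}^n$, let $\delta_P(u)$ be the least degree of a polynomial that has multiplicity at least $|u|$ at all points of $Y$ and whose Taylor series at $P$ has lowest monomial $z^u$.

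The function $\delta_P$ is subadditive, and differentiation gives $\delta_P(u+e_i)\ge\delta_P(u)+1$. So $\hat\delta_P(u)=\lim\delta_P(ku)/k$ is homogeneous and convex, and $\hat\delta_P\le\delta_P$. By our hypothesis, for every rational $t'>t$ and all large and divisible $k$, forms of degree $kt'$ generate $k$-jets along $Y$. So $\hat\delta_P(e_i)\le t$.

Choose a linear function $\sum_id_{P,i}u_i\le\hat\delta_P(u)$ with equality at $\mathbf 1=(1,\ldots,1)$. Evaluating it at $e_i$ and at $\mathbf 1-e_i$, we get $1\le d_{P,i}\le t$.

Order the pairs $(u,P)$ first by $u$ and then by $P$. Attach to a non-zero polynomial the first pair at which its Taylor coefficient is non-zero. Polynomials of degree at most $d$ give exactly $\binom{d+n}n$ pairs, and each satisfies $\sum_id_{P,i}u_i\le\delta_P(u)\le d$. Letting $d\to\infty$, we get
$$
1\le\sum_{P\in Y}\frac1{d_{P,1}\cdots d_{P,n}}.
$$
So $\prod_id_{P,i}\le t^q$ for some $P$. Since $x-1\le(t-1)\log_tx$ on $[1,t]$, we have $\hat\delta_P(\mathbf 1)\le q(t-1)+n$.

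For large $k$, take a hypersurface $D$ that realizes $\delta_P(k\mathbf 1)$. The pair $(\PP^n,\frac1kD)$ is log canonical at $P$ by semicontinuity, since its equation degenerates to $(z_1\cdots z_n)^k$. For small $\eta>0$, let $\mathcal J$ be the multiplier ideal of $\frac{1-\eta}kD$ and $\mathcal I_Y^{n\eta}$. Its zero set contains $Y$ and has $P$ as an isolated point. Nadel's vanishing theorem gives $H^1(\mathcal J(q(t-1)))=0$. So some form of degree $q(t-1)$ vanishes on $Y\setminus P$ and not at $P$.
\end{proof}

Let $\xi\ge3(q+1)^{q+2}\lambda$. Put $r=q+1$ and $t=\lfloor\xi/q\rfloor+1$. Then $q(t-1)\le\xi$ and $t>\xi/q\ge3r^r\lambda$. The first case of Theorem~\ref{theorem:large} follows from the next lemma. Its proof bounds a Hilbert function from below by means of isolated points, an idea related to \cite{CP99}.

\begin{lemma}
\label{lemma:large}
If $\Sigma$ has property~$\star$ and $|\Sigma|\le t^q$, then $\Sigma$ imposes independent conditions on forms of degree $q(t-1)$.
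\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lemma:nef}, there is an irreducible curve $\Gamma$ with $\sum_{P\in\Sigma}\mathrm{mult}_P\Gamma>t\deg\Gamma$. Put $Z=\Sigma\cap\Gamma$ and $X=\Bs_t(Z)$. Then $\Gamma\subseteq X$. Let $W$ be a component of $X$ that contains $\Gamma$, let $j$ be its dimension, and let $d$ be its degree. We have $H_X(t)=H_Z(t)\le t^q\le\binom{t+r}r$. So Theorem~\ref{theorem:Macaulay}(2) gives
$$
j\le r,\qquad H_X\big(r(t-1)\big)\le r^rH_Z(t).
$$

Choose $H_Z(t)$ points of $Z$ that impose independent conditions in degree $t$. They are cut out by forms of degree $t+1$, and $j-1$ general such forms cut a curve on $W$. By property~$\star$,
$$
H_Z(t)\le\lambda d(t+1)^{j-1}<3\lambda dt^{j-1}.
$$
Since $t>3r^r\lambda$, we conclude that $H_X(r(t-1))<\min(dt^j,t^r)$.

On the other hand, the intersection of $X$ with $j$ general hypersurfaces of degree $t$ is cut out by forms of degree $t$ and has at least $dt^j$ isolated points. Any $\min(dt^j,t^r)$ of them satisfy the hypothesis of Lemma~\ref{lemma:nef}, with $r$ in place of $q$, by B\'ezout's theorem. So $H_X(r(t-1))\ge\min(dt^j,t^r)$, a contradiction.
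\end{proof}

For the second case of Theorem~\ref{theorem:large}, take $q=n$. By Lemma~\ref{lemma:large}, it is enough to show that $|\Sigma|<t^n$. Otherwise choose $t^n$ points of $\Sigma$. They impose independent conditions in degree $n(t-1)$ by the same lemma, so they are cut out by forms of degree $nt$. Hence they lie on a curve of degree at most $(nt)^{n-1}$. Property~$\star$ then gives $t\le n^{n-1}\lambda$, which is false. This completes the proof of Theorem~\ref{theorem:large}.

\end{document}
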